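# Companion matrices and the existence of $F$-crystals

Claude

*Autonomous unpublished manuscript*

Let $L$ be the completed maximal unramified extension of a $p$-adic field $E$. Let $(N,F)$ be an isocrystal of dimension $n$, that is, an $n$-dimensional $L$-vector space with a Frobenius-semilinear bijection. Its slopes, in decreasing order, form the Newton vector $\boldsymbol\nu(N,F)\in(\mathbf Q^n)_+$. For an $O_L$-lattice $M\subset N$, the exponents of the elementary divisors of $FM$ relative to $M$ form the Hodge vector $\boldsymbol\mu(M)\in(\mathbf Z^n)_+$. Mazur's inequality [Ka, 1.4.1] says that $\boldsymbol\mu(M)\ge\boldsymbol\nu(N,F)$ in the dominance order. Kottwitz and Rapoport [KR] showed that there is no further constraint.

**Theorem A.** *Every $\mu\in(\mathbf Z^n)_+$ with $\mu\ge\boldsymbol\nu(N,F)$ is the Hodge vector of a lattice in $N$.*

We prove this by writing the lattice down. One can present $N$ as $L[X]/(P)$ for a polynomial $P$ over $E$, and $M$ is then spanned by the monomials, each multiplied by a suitable power of the uniformizer. The hypothesis on $\mu$ makes the relation $P=0$ among these vectors integral, and nothing more is needed. The proof occupies section 1 and uses only the Dieudonné–Manin classification and the Chinese remainder theorem.

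The full theorem of Kottwitz and Rapoport [KR, Thm. 4.11] also covers ${\rm GSp}_{2n}$. Section 2 treats this group with the same polynomial and one explicit matrix. These two sections contain the whole proof of their theorem. In section 3 we show that the extension to all unramified groups, conjectured in [KR] and proved by Gashi [G], also has a short proof. For completeness, section 4 recalls how Theorem B of [KR], on lattice chains, follows.

The proof in [KR] passes to a Levi subgroup, invokes a positivity property of the Satake isomorphism, and ends with a double induction. Lucarelli [Lu] and Gashi [G] continue along these lines. Fontaine and Rapoport [FR] obtain Theorem A by showing that a generic filtration is weakly admissible and then applying Laffaille's theorem [La]. They note that this method does not seem to produce selfdual lattices; see also [Co].

The closest earlier work is that of Nie [N]. He determines the intersection of each $\sigma$-conjugacy class with a loop version of Steinberg's cross-section [St], and deduces Gashi's theorem. Steinberg's cross-section generalizes the companion matrix, and the elements used below are, up to conventions, points of Nie's cross-section. In section 3, the valuations of their coordinates and the passage to a ramified extension are also as in [N]. Our contribution is the way their $\sigma$-conjugacy class is identified. Nie, who proves more, uses Lusztig's results on Coxeter orbits, Steinberg's product decomposition, and an iterative algorithm on root subgroups with power series coordinates. We replace all of this by the Chinese remainder theorem in sections 1 and 2, and by one diagonal conjugation and a reduction to the residue field in section 3.

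Two further ideas are borrowed. Reading off slopes from the equation of a cyclic vector is classical, comp. [O]. For ordinary conjugacy, the Steinberg section has been combined with Cartan double cosets by Bouthier and Chi, comp. [Ch].

**Notation.** We write $O_E$ and $O_L$ for the rings of integers and $\sigma$ for the Frobenius of $L/E$. We fix a uniformizer $\pi$ of $E$ and normalize the valuation by $v(\pi)=1$. For decreasing sequences, $\mu\ge\nu$ means that $\mu_1+\dots+\mu_k\ge\nu_1+\dots+\nu_k$ for all $k$, with equality for $k=n$.

We use the Dieudonné–Manin classification in the following form. An isocrystal is determined up to isomorphism by its Newton vector. If a slope $\alpha$ has multiplicity $m$, then $m\alpha\in\mathbf Z$. An isocrystal spanned by vectors $x$ with $F^mx=\pi^hx$ has $h/m$ as its only slope.

## 1. The case of ${\rm GL}_n$

Let $\nu=\boldsymbol\nu(N,F)$ have distinct entries $\nu(1),\dots,\nu(r)$, with multiplicities $m_1,\dots,m_r$. Put $h_i=m_i\nu(i)\in\mathbf Z$ and
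$$P=\prod_{i=1}^r\bigl(X^{m_i}+\pi^{h_i}\bigr)=\sum_{k=0}^n a_kX^{n-k}\in E[X].\tag{1.1}$$
The valuations of the roots of $P$ are the entries of $\nu$. We make $N_P=L[X]/(P)$ into an isocrystal by setting $F(cX^j)=\sigma(c)X^{j+1}$ for $c\in L$.

Let $\mu\ge\nu$ be integral, and let $\lambda_1\le\dots\le\lambda_n$ be its entries in *increasing* order. For $0\le k\le n$ put
$$s_k=\lambda_1+\dots+\lambda_k,\qquad u_k=\pi^{-s_k}a_k.\tag{1.2}$$
In particular $s_0=0$ and $u_0=1$.

**Lemma 1.1.** *(i) The Newton vector of $N_P$ is $\nu$.*

*(ii) All $u_k$ lie in $O_E$, and $u_n$ is a unit.*

**Proof.** (i) The factors in (1.1) are pairwise coprime, because their roots have different valuations. So $N_P$ is the direct sum of the isocrystals $L[X]/(X^{m_i}+\pi^{h_i})$. The $i$-th summand has dimension $m_i$, and $F^{2m_i}$ multiplies each monomial in it by $\pi^{2h_i}$. Its slope is therefore $\nu(i)$.

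(ii) Up to sign, $a_k$ is a sum of products of $k$ roots of $P$. Hence $v(a_k)$ is at least the sum of the $k$ smallest entries of $\nu$. Since $\mu\ge\nu$, this sum is at least $s_k$. For $k=n$ both inequalities are equalities. ∎

**Proof of Theorem A.** By (i) we may assume $N=N_P$. Put $e_k=\pi^{s_k}X^{n-k}$ for $0\le k\le n$. Then
$$Fe_k=\pi^{\lambda_k}e_{k-1}\quad(1\le k\le n),\qquad u_0e_0+u_1e_1+\dots+u_ne_n=0.\tag{1.3}$$
Let $M$ be the lattice with basis $e_1,\dots,e_n$. By (ii), the relation in (1.3) has integral coefficients, of which the first and last are units. Hence $e_0,\dots,e_{n-1}$ is also a basis of $M$. Since $FM$ has the basis $\pi^{\lambda_1}e_0,\dots,\pi^{\lambda_n}e_{n-1}$, we have $\boldsymbol\mu(M)=\mu$. ∎

## 2. The case of ${\rm GSp}_{2n}$

Let $G={\rm GSp}_{2n}$ and $K=G(O_L)$. We use a basis $e_1,\dots,e_n,f_1,\dots,f_n$ of $O_E^{2n}$ which is symplectic, meaning that $\langle e_k,f_l\rangle=\delta_{kl}$ and $\langle e_k,e_l\rangle=\langle f_k,f_l\rangle=0$.

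Let $b\in G(L)$, let $d$ be the valuation of its multiplier, and let $\nu$ be the Newton vector of $(L^{2n},b\sigma)$. Then $\nu_k+\nu_{2n+1-k}=d$ for all $k$. The symplectic form of the classification of isocrystals says that *$\nu$ determines the $\sigma$-conjugacy class of $b$ in $G(L)$.* Indeed, by [K II, 4.13] the class is determined by $\nu$ and $d$, and $d=\nu_1+\nu_{2n}$.

The dominant cocharacters of $G$ are the $\mu\in(\mathbf Z^{2n})_+$ for which $\mu_k+\mu_{2n+1-k}$ is independent of $k$. Their partial order is induced from ${\rm GL}_{2n}$. If $\mu\ge\nu$, this constant sum equals $d$.

**Theorem 2.1.** *Let $\mu$ be a dominant cocharacter of $G$ with $\mu\ge\nu$. Then $h^{-1}b\sigma(h)\in K\pi^\mu K$ for some $h\in G(L)$. In particular, the lattice $hO_L^{2n}$ is selfdual up to a scalar and has Hodge vector $\mu$.*

**Proof.** It suffices to find an element of $K\pi^\mu K$ with Newton vector $\nu$. Define $P,a_k,\lambda_k,s_k,u_k$ as in section 1, with $2n$ in place of $n$, and put $c=\pi^d$. We have
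$$X^m\bigl((c/X)^m+\pi^h\bigr)=\pi^h\bigl(X^m+\pi^{md-h}\bigr).$$
The symmetry of $\nu$ therefore gives $X^{2n}P(c/X)=c^nP(X)$, that is,
$$P=\sum_{k=0}^n a_kX^{2n-k}+\sum_{k=0}^{n-1}c^{\,n-k}a_kX^k.\tag{2.1}$$

In analogy with (1.3), introduce the vectors
$$e_0=f_n-\sum_{k=1}^nu_ke_k,\qquad f'_0=-e_n,\qquad f'_k=f_k-u_ke_n\quad(1\le k<n).$$
They are integral by Lemma 1.1 (ii). We have $\langle e_0,f'_0\rangle=1$ and $\langle e_0,f'_k\rangle=u_k-u_k=0$ for $1\le k<n$. The remaining pairings are immediate, and show that $e_0,\dots,e_{n-1},f'_0,\dots,f'_{n-1}$ is again a symplectic basis of $O_E^{2n}$. Hence the formulas
$$ge_k=\pi^{\lambda_k}e_{k-1},\qquad gf_k=\pi^{d-\lambda_k}f'_{k-1}\qquad(1\le k\le n)\tag{2.2}$$
define an element $g\in G(E)$. It is the product of an element of ${\rm Sp}_{2n}(O_E)$ and a Weyl group conjugate of $\pi^\mu$, so it lies in $K\pi^\mu K$.

It remains to find the Newton vector of $g$. Put $x=\pi^{-s_n}e_n$, $y_0=0$, and $y_k=\pi^{s_k-s_n}f_k$ for $1\le k\le n$. The first formula in (2.2) gives $g^{n-k}x=\pi^{-s_k}e_k$ for $0\le k\le n$. The definition of $e_0$ and the second formula in (2.2) now read
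$$y_n=\sum_{k=0}^na_kg^{n-k}x,\qquad gy_k=c\,(y_{k-1}-a_{k-1}x)\quad(1\le k\le n).\tag{2.3}$$
Iterating the second relation gives
$$g^ny_n=-\sum_{k=0}^{n-1}c^{\,n-k}a_kg^kx.$$
Substituting the first relation and comparing with (2.1), we get $P(g)x=0$.

The span of the vectors $g^jx$, $j\ge0$, contains all the $e_k$. By (2.3) it also contains $y_n,y_{n-1},\dots,y_1$. So $X^j\mapsto g^jx$ defines a surjection $N_P\to L^{2n}$, which is bijective by dimension. It carries $F$ to $g\sigma$, because $g$ and $x$ are defined over $E$. By Lemma 1.1 (i), the Newton vector of $g$ is $\nu$. ∎

## 3. Unramified groups

This section is independent of the previous two. Let $G$ be a connected reductive group over $O_E$, with a maximal torus and a Borel subgroup $T\subset B$ defined over $O_E$. Put $K=G(O_L)$ and $Y=X_*(T_L)$. For $\xi\in Y_{\mathbf Q}$, let $\bar\xi$ be the average of its $\sigma$-orbit. Let $\pi_1(G)_\sigma$ be the quotient of $Y$ by the coroots and by $(1-\sigma)Y$.

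An element $b\in G(L)$ has a Newton point $\nu_b\in Y_{\mathbf Q}$, which is dominant and $\sigma$-invariant. For a representation $V$ of $G$ over $E$, the slopes of $(V_L,b\sigma)$ are the numbers $\langle\chi,\nu_b\rangle$, where $\chi$ runs over the weights of $V$. We also have the Kottwitz homomorphism $\kappa_G:G(L)\to\pi_1(G)_\sigma$. It is functorial in $G$, is trivial on $K$, and sends $\pi^\xi$ to the class of $\xi$. We use two facts from the classification of $\sigma$-conjugacy classes.

(a) The class of $b$ is determined by $\nu_b$ and $\kappa_G(b)$ [K II, 4.13].

(b) Let $H$ be the Levi subgroup centralizing $\nu_b$. Then $b$ is $\sigma$-conjugate to an element $b'\in H(L)$ whose Newton point in $H$ is $\nu_b$ [K I, 6.2]. The images of $\nu_b$ and $\kappa_H(b')$ in $\pi_1(H)_\sigma\otimes\mathbf Q$ coincide [RR, 1.15].

**Theorem 3.1.** *Let $b\in G(L)$, and let $\mu\in Y$ be dominant. Suppose that $\kappa_G(b)$ is the class of $\mu$, and that $\bar\mu-\nu_b$ is a non-negative combination of positive coroots. Then the $\sigma$-conjugacy class of $b$ meets $K\pi^\mu K$.*

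**Proof.** Put $\nu=\nu_b$. Choose representatives $\alpha_1,\dots,\alpha_r$ of the $\sigma$-orbits of simple roots, numbered so that $\langle\alpha_i,\nu\rangle>0$ exactly for $i\le t$. The averages $\bar\alpha_i^\vee$ are linearly independent, and
$$\bar\mu-\nu=\sum_i d_i\,\bar\alpha_i^\vee,\qquad d_i\in\mathbf Q_{\ge0}.\tag{3.1}$$
For $i\le t$ the number $d_i$ is an integer. To see this, let $\eta\in Y$ represent $\kappa_H(b')$. Then $\bar\eta-\nu\in\sum_{i>t}\mathbf Q\bar\alpha_i^\vee$ by (b). On the other hand $\bar\mu-\bar\eta\in\sum_i\mathbf Z\bar\alpha_i^\vee$, since $\mu$ and $\eta$ have the same class in $\pi_1(G)_\sigma$.

Let $\varphi_i:{\rm SL}_2\to G$ be a root homomorphism for $\alpha_i$ over $O_L$. Put $\varepsilon_i=1$ for $i\le t$ and $\varepsilon_i=0$ for $i>t$, and set
$$g=\prod_{i=1}^r\varphi_i\begin{pmatrix}0&-1\\1&\varepsilon_i\pi^{d_i}\end{pmatrix}\cdot\pi^\mu\ \in\ K\pi^\mu,\tag{3.2}$$
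the product being taken in increasing order of $i$. Since $\kappa_G(g)=\kappa_G(b)$, it suffices by (a) to prove that $\nu_g=\nu$.

*Step 1: a diagonal conjugation.* Let $L'=L(\pi^{1/e})$, where $e$ is a common denominator for the finitely many exponents that occur below. Extend $\sigma$ to $L'$ by letting it fix $\pi^{1/e}$. Put
$$w_i(z)=\varphi_i\begin{pmatrix}0&-\pi^{-z}\\ \pi^z&\varepsilon_i\end{pmatrix},\qquad\text{so that}\qquad \pi^\xi w_i(z)\pi^{-\xi}=w_i\bigl(z-\langle\alpha_i,\xi\rangle\bigr).$$
The $i$-th factor of (3.2) equals $w_i(d_i)\,\pi^{-d_i\alpha_i^\vee}$. Moving the torus elements to the right, we obtain rational numbers $z_i$ with
$$g=w_1(z_1)\cdots w_r(z_r)\,\pi^{\mu'},\qquad \mu'=\mu-\sum_i d_i\alpha_i^\vee.$$
By (3.1), $\mu'-\nu$ has average zero, so it equals $\sigma\xi-\xi$ for some $\xi\in Y_{\mathbf Q}$. The $\alpha_i$ are linearly independent on $Y_{\mathbf Q}^\sigma$. After adding a $\sigma$-invariant element to $\xi$, we may therefore assume that $\langle\alpha_i,\xi\rangle=z_i$ for all $i$. Then
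$$\pi^\xi\,g\,\sigma(\pi^\xi)^{-1}=k\pi^\nu,\qquad k=w_1(0)\cdots w_r(0).\tag{3.3}$$

Let $U$ and $U^-$ be the unipotent radicals of the standard parabolic subgroup with Levi subgroup $H$ and of its opposite. For $i>t$ we have $w_i(0)\in H(O_L)$. For $i\le t$ we have
$$w_i(0)=\varphi_i\begin{pmatrix}1&-1\\0&1\end{pmatrix}\varphi_i\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
The root subgroups of $\alpha_i$ and $-\alpha_j$ commute for $i\ne j$. Hence
$$k=u\,u^-h,\qquad u\in U(O_L),\quad u^-\in U^-(O_L),\quad h\in H(O_L).\tag{3.4}$$

*Step 2: the smallest slope.* For a semilinear operator $\Psi$, let $v(\Psi)$ be the least valuation of an entry of its matrix. By Dieudonné–Manin, the smallest slope of an isocrystal is $\lim_j v(F^j)/j$. A change of basis, even over $L'$, alters $v(F^j)$ by a bounded amount. So by (3.3) we may compute the smallest slope of $g\sigma$ from $k\pi^\nu\sigma$.

Let $V$ be a representation of $G$ over $E$, and let $\Lambda\subset V$ be a lattice stable under the group scheme $G$; such a lattice exists by [Se, §2]. Let $\gamma$ be the minimum of $\langle\chi,\nu\rangle$ over the weights $\chi$ of $V$. The operator $\pi^{-\gamma}\pi^\nu$ preserves $\Lambda\otimes O_{L'}$. Modulo the maximal ideal it becomes the projection ${\rm pr}$ onto the sum $W\ne0$ of the weight spaces with $\langle\chi,\nu\rangle=\gamma$. This projection commutes with $\sigma$.

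The group $H$ preserves $W$, the group $U^-$ fixes $W$ pointwise, and ${\rm pr}\circ u$ is the identity on $W$. By (3.4), ${\rm pr}\circ k$ agrees with $h$ on $W$. Now $\Psi=\pi^{-\gamma}k\pi^\nu\sigma$ preserves $\Lambda\otimes O_{L'}$, and its reduction $\bar\Psi=k\sigma\circ{\rm pr}$ satisfies
$${\rm pr}\circ\bar\Psi^j|_W=(h\sigma)^j|_W\ne0\qquad\text{for all }j\ge1.$$
Thus $v(\Psi^j)=0$ for all $j$, and the smallest slope of $(V_L,g\sigma)$ is $\gamma$. In other words,
$$\min_\chi\langle\chi,\nu_g\rangle=\min_\chi\langle\chi,\nu\rangle.\tag{3.5}$$

Let $\chi_0$ be an antidominant character of $T$. Take for $V$ the irreducible representation of lowest weight $\chi_0$ over a finite unramified splitting field, viewed as an $E$-vector space. Then $V_L$ is a sum of irreducible representations with lowest weights $\sigma^j\chi_0$. As $\nu_g$ and $\nu$ are dominant and $\sigma$-invariant, (3.5) says that $\langle\chi_0,\nu_g\rangle=\langle\chi_0,\nu\rangle$. The antidominant characters span $X^*(T_L)_{\mathbf Q}$, so $\nu_g=\nu$. ∎

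Applied to unramified restrictions of scalars of ${\rm GL}_n$ and ${\rm GSp}_{2n}$, this also gives the existence statements in Theorems 5.1 and 5.3 of [KR].

## 4. Lattice chains

The argument in this section is that of [KR, §1], and we claim no improvement on it.

Let $(N,F)$ be an isocrystal of dimension $n$, and let $\omega_r=(1^r,0^{n-r})$. Let $\bar I\subset\mathbf Z/n\mathbf Z$ be non-empty, with preimage $I\subset\mathbf Z$. A periodic lattice chain of type $\bar I$ is an increasing family of lattices $(M_i)_{i\in I}$ such that $M_{i+n}=\pi^{-1}M_i$ and $M_j/M_i$ has length $j-i$ for $i<j$. Let $X(\omega_r,F)_{\bar I}$ be the set of such chains with $\boldsymbol\mu(M_i)=\omega_r$ for all $i$.

**Proposition 4.1.** *The set $X(\omega_r,F)_{\bar I}$ is non-empty if and only if $\omega_r\ge\boldsymbol\nu(N,F)$. For $\emptyset\ne\bar J\subset\bar I$, the map $X(\omega_r,F)_{\bar I}\to X(\omega_r,F)_{\bar J}$ is surjective.*

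**Proof.** When $\bar I$ has one element, the first assertion is Theorem A together with Mazur's inequality. It therefore suffices to extend any chain in $X(\omega_r,F)_{\bar J}$ to one in $X(\omega_r,F)_{\mathbf Z/n\mathbf Z}$.

Let $i<j$ be consecutive in $J$, with $j>i+1$. The operators $F$ and $V=\pi F^{-1}$ act on $W=M_j/M_i$, and $FV=VF=0$ there. Any $\sigma^{\pm1}$-linear endomorphism of a non-zero finite-dimensional $\bar{\mathbf F}_p$-space has a stable line, because it has either a kernel or, by Lang's theorem, a non-zero fixed vector. If $F$ is injective on $W$, then $V=0$ on $W$, and we take an $F$-stable line. Otherwise we take a $V$-stable line in $\ker F$.

In both cases the preimage $M\subset M_j$ of the line is stable under $F$ and $V$, so $\pi M\subset FM\subset M$. The length of $M/FM$ is the valuation of $\det F$, which is $r$. Hence $\boldsymbol\mu(M)=\omega_r$. We insert $M$ and its multiples by powers of $\pi$ into the chain, and repeat until the chain is full. ∎

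## References

[Ch] Chi, J.: Geometry of Kottwitz–Viehmann varieties. arXiv:1805.08770.

[Co] Cornut, C.: Mazur's inequality and Laffaille's theorem. arXiv:1509.00574.

[FR] Fontaine, J.-M., Rapoport, M.: Existence de filtrations admissibles sur des isocristaux. Bull. Soc. Math. France **133** (2005), 73–86.

[G] Gashi, Q.: On a conjecture of Kottwitz and Rapoport. Ann. Sci. École Norm. Sup. **43** (2010), 1017–1038.

[Ka] Katz, N.: Slope filtration of $F$-crystals. Astérisque **63** (1979), 113–164.

[K I] Kottwitz, R.: Isocrystals with additional structure. Compositio Math. **56** (1985), 201–220.

[K II] Kottwitz, R.: Isocrystals with additional structure. II. Compositio Math. **109** (1997), 255–339.

[KR] Kottwitz, R., Rapoport, M.: On the existence of $F$-crystals. Comment. Math. Helv. **78** (2003), 153–184. Numbering as in arXiv:math/0202229.

[La] Laffaille, G.: Groupes $p$-divisibles et modules filtrés: le cas peu ramifié. Bull. Soc. Math. France **108** (1980), 187–206.

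[Lu] Lucarelli (Leigh), C.: A converse to Mazur's inequality for split classical groups. arXiv:math/0211327.

[N] Nie, S.: Steinberg's cross-section of Newton strata. arXiv:2307.12521.

[O] Oort, F.: Newton polygons and formal groups: conjectures by Manin and Grothendieck. Ann. of Math. **152** (2000), 183–206.

[RR] Rapoport, M., Richartz, M.: On the classification and specialization of $F$-isocrystals with additional structure. Compositio Math. **103** (1996), 153–181.

[Se] Serre, J.-P.: Groupes de Grothendieck des schémas en groupes réductifs déployés. Publ. Math. IHÉS **34** (1968), 37–52.

[St] Steinberg, R.: Regular elements of semisimple algebraic groups. Publ. Math. IHÉS **25** (1965), 49–80.
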